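\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Ergodic components for invariant means of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenblatt and Talagrand (1981) asked whether an amenable group can act on an infinite set with a unique invariant mean. For a countable set, Yang (1991) gave an example under the continuum hypothesis, and Foreman (1994) showed that ZFC does not prove the existence of a locally finite example. We settle the countable case for arbitrary amenable groups: the existence of an example is independent of ZFC. Indeed, after $\aleph_2$ Cohen reals are added to any model, every amenable group of permutations of $\N$ has $2^{\cc}$ ergodic invariant means.

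The same independence holds for groups of measure-preserving transformations of the real line. With more Cohen reals, the non-uniqueness extends to all infinite sets below any prescribed cardinality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\cF,\lambda)$ be either an infinite set with the counting measure on all its subsets, or the real line with the Lebesgue measure. We identify sets, and also maps, that agree outside a null set. Write $\Aut(\Omega)$ for the group of invertible measure-preserving transformations, which in the first case consists of all permutations of $\Omega$. A \emph{mean} is a finitely additive probability on $\cF$ that vanishes on null sets.

Let $G$ be a subgroup of $\Aut(\Omega)$ that is amenable as a discrete group. The set $\cM(G)$ of $G$-invariant means is then nonempty, convex and weak* compact. Its extreme points are called \emph{ergodic}, and they form a set $\cM^e(G)$. The invariant means have an upper envelope
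\[
V_G(A)=\max\{P(A):P\in\cM(G)\},\qquad A\in\cF,
\]
which is a $G$-invariant subadditive capacity.

Feng, Huang, Liu and Zhao \cite{FHLZ} studied upper probabilities, that is, upper envelopes $V$ such that $V(A_n)\to0$ whenever $A_n\downarrow\emptyset$. Their finiteness theorems rest on a counting principle: such a $V$ cannot be large on infinitely many disjoint sets, and this limits the number of ergodic probabilities that it dominates \cite[Lemmas 3.1 and 3.2]{FHLZ}. We borrow their terminology, and Lemma \ref{lem:components} is a counterpart of this principle.

\begin{definition}
An amenable group $G\le\Aut(\Omega)$ is \emph{of finite ergodic components} if $\cM^e(G)$ is finite. It is \emph{uniquely ergodic} if $\cM(G)$ has exactly one element.
\end{definition}

\begin{rem}
Quotients of amenable groups are amenable, so restricting to faithful actions loses nothing. No countability or definability assumption is made on $G$.
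\end{rem}

An infinite amenable group acting on itself has $2^{2^{|G|}}$ invariant means, by a theorem of Chou \cite{Chou76}. Rosenblatt and Talagrand \cite{RT} asked whether an amenable group can act on some infinite set with only one invariant mean. Krasa \cite{Krasa} proved that a solvable group cannot. On the other hand, Yang \cite{Yang} used the continuum hypothesis (CH) to construct a uniquely ergodic locally finite group of permutations of $\N$. Foreman \cite{Foreman} obtained such a group from Martin's axiom. He also proved that in the Cohen model no \emph{locally finite} group of permutations of $\N$ is uniquely ergodic. See \cite[Section 8.A]{Cornulier} for a short account.

These results leave open whether ZFC alone provides a uniquely ergodic \emph{amenable} group of permutations of $\N$. Stepr\=ans \cite[Lecture IV]{Steprans} singled this out as the main remaining question. The strongest earlier result that we know is due to Kalajdzievski and Stepr\=ans \cite{KS}. They showed that in the Cohen model such a group can have neither slow growth nor a certain weak form of solvability.

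In this paper we answer the question with no condition on the group beyond amenability. Write $\cc=2^{\aleph_0}$, and add $\kappa\ge\aleph_2$ Cohen reals to an arbitrary model of ZFC. In the extension, let $\Omega$ be the real line or an infinite set with $|\Omega|^+<\kappa$. We prove (see Theorem \ref{thm:main}) that for every amenable $G\le\Aut(\Omega)$ there is a partition
\[
\Omega=T_0\cup T_1\cup T_2\cup\cdots\quad\text{with}\quad V_G(T_n)=1\ \text{ for all }n,
\]
and consequently $G$ has at least $2^{\cc}$ ergodic invariant means. It follows that, for $\Omega=\N$ and for $\Omega=\R$, each of the following statements is independent of ZFC (see Theorem \ref{thm:independence}):
\begin{enumerate}
\item[(i)] some amenable subgroup of $\Aut(\Omega)$ is uniquely ergodic;
\item[(ii)] some amenable subgroup of $\Aut(\Omega)$ is of finite ergodic components;
\item[(iii)] some amenable subgroup of $\Aut(\Omega)$ has fewer than $2^{\cc}$ invariant means.
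\end{enumerate}

The capacity $V_G$ need not be continuous, so the theorems of \cite{FHLZ} do not apply to it. We use a finite count that resembles their principle. If $V_G(T)<1$, then for some $k$ there are $k$ translates of $\Omega\setminus T$ that cover $\Omega$, and every invariant mean gives $\Omega\setminus T$ mass at least $1/k$. Hence $k+1$ such complements cannot be disjoint on a set that carries an invariant mean. Our main step (Proposition \ref{prop:key}) shows that $k+1$ Cohen generic sets \emph{are} disjoint on such a set, for the subgroup generated by the covering transformations, provided that the transformations used for each set do not depend on the other sets.

The choice of the Cohen model for this problem is Foreman's. The new point is that we obstruct an invariant mean for a finitely generated subgroup directly, so that no information on its growth or its relations is needed.

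The remaining sections are arranged as follows. Section \ref{sec:pre} collects the standard facts that we use. Section \ref{sec:disjoint} contains the counting arguments, which are theorems of ZFC. The main theorem is proved in Section \ref{sec:cohen}. Section \ref{sec:app} gives examples under CH and deduces the independence results.

\section{Preliminaries}\label{sec:pre}

\subsection{Invariant means and thick sets}
The means form a compact convex subset of $\R^{\cF}$ with the product topology, which is the weak* topology. The group $\Aut(\Omega)$ acts on this set by the affine homeomorphisms $(gP)(A)=P(g^{-1}A)$. The indicator function of an ultrafilter of the Boolean algebra $\cF$ (taken modulo null sets) is a mean.

Subgroups of amenable groups are amenable, and so are locally finite groups \cite{Paterson}. We also use Day's theorem \cite{Day}: an amenable group acting by affine homeomorphisms on a nonempty compact convex subset of a locally convex space has a fixed point.

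\begin{definition}
Let $G\le\Aut(\Omega)$ and $k\ge1$. A set $A\in\cF$ is \emph{$G$-thick} if $\bigcap_{g\in F}g^{-1}A$ is non-null for every finite $F\subset G$. A set $C\in\cF$ is \emph{$k$-syndetic for $G$} if $\bigcup_{i=1}^kg_i^{-1}C=\Omega$ for some $g_1,\ldots,g_k\in G$.
\end{definition}

Thus $A$ fails to be $G$-thick exactly when its complement is $k$-syndetic for $G$ for some $k$. The next lemma goes back to Mitchell \cite{Mitchell}.

\begin{lemma}\label{lem:thick}
Let $G\le\Aut(\Omega)$ be amenable. A set $A\in\cF$ is $G$-thick if and only if $V_G(A)=1$.
\end{lemma}

\begin{proof}
If $P\in\cM(G)$ and $P(A)=1$, then each finite intersection of translates of $A$ has $P$-mass $1$, and so is non-null.

Conversely, let $A$ be $G$-thick. Then the sets $g^{-1}A$, $g\in G$, lie in a common ultrafilter. So the set of means $P$ with $P(g^{-1}A)=1$ for all $g\in G$ is nonempty. It is also compact, convex and $G$-invariant, and by Day's theorem it meets $\cM(G)$.
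\end{proof}

\subsection{Free sets}
We need an easy case of Hajnal's free set theorem \cite{Hajnal}, and include its standard proof.

\begin{lemma}\label{lem:free}
Let $\nu$ be an infinite cardinal, let $|I|=\nu^{++}$, and let $S_\alpha$ be a set of cardinality at most $\nu$ for each $\alpha\in I$. Then there are distinct $\alpha_0,\alpha_1,\ldots\in I$ such that $\alpha_l\notin S_{\alpha_j}$ whenever $l\ne j$.
\end{lemma}

\begin{proof}
We may assume that $I$ is the ordinal $\nu^{++}$ and that $S_\alpha\subset I$. If $\alpha$ has cofinality $\nu^+$, then $S_\alpha\cap\alpha$ is bounded in $\alpha$. By Fodor's lemma there are $\gamma<\nu^{++}$ and an unbounded set $J\subset I$ with $S_\alpha\cap\alpha\subset\gamma$ for all $\alpha\in J$. Choose $\gamma<\alpha_0<\alpha_1<\cdots$ in $J$ so that each $\alpha_l$ exceeds every element of $\bigcup_{j<l}S_{\alpha_j}$.
\end{proof}

\subsection{Cohen forcing}\label{sub:forcing}
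Our reference for forcing is \cite[Chapter VII]{Kunen}. Let $M$ be a countable transitive model of ZFC, and let $\kappa$ be an infinite cardinal of $M$. To \emph{add $\kappa$ Cohen reals} is to force with the finite partial functions from $\kappa$ to $\N$, where $q\le p$ means that $q$ extends $p$. Every antichain of this poset is countable, so $M$ and the generic extension $M[H]$ have the same cardinals.

We treat the two kinds of spaces together, using the following notation.
\begin{enumerate}
\item[(a)] If $\Omega$ is an infinite set, we identify it with its cardinality $\nu$. We put $X=\nu$ and $Z_x=\{x\}$ for $x\in X$, and let $\cR$ be the family of finite subsets of $\Omega$.
\item[(b)] If $\Omega=\R$, we put $\nu=\aleph_0$, $X=\mathbb{Z}$ and $Z_x=[x,x+1)$ for $x\in X$, and let $\cR$ be the family of finite unions of intervals $[a,b)$ with rational endpoints.
\end{enumerate}
In both cases $|X|=|\cR|=\nu$, and the sets $Z_x$ have measure $1$ and partition $\Omega$. Each $B\in\cR$ meets only finitely many of them. If $\lambda(A)<\infty$ and $\eta>0$, then $\lambda(A\triangle B)<\eta$ for some $B\in\cR$. In case (b), a member of $\cR$ is identified with its list of endpoints, so it has a meaning, and the same measure, in $M$ and in $M[H]$.

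Suppose that $\nu\le\kappa$. Using a bijection between $\kappa$ and $\kappa\times X$ that belongs to $M$, we regard $H$ as generic for
\[
\PP=\{p:\ p\text{ is a finite partial function from }\kappa\times X\text{ to }\N\}.
\]
Then $c=\bigcup H$ is a function from $\kappa\times X$ to $\N$. For each $\alpha<\kappa$, the sets
\begin{equation}\label{eq:T}
T_{\alpha,n}=\bigcup\{Z_x:\ c(\alpha,x)=n\},\qquad n\in\N,
\end{equation}
form a measurable partition of $\Omega$ in $M[H]$.

By a \emph{name for a transformation} we mean a $\PP$-name $\dot g\in M$ such that every condition forces $\dot g\in\Aut(\Omega)$. Every element of $\Aut(\Omega)$ in $M[H]$ is the value of such a name, because any name can be modified to denote the identity whenever it does not denote an element of $\Aut(\Omega)$.

\section{Ergodic components in terms of disjoint sets}\label{sec:disjoint}

This section relates the invariant means of an amenable group to families of disjoint sets. We begin with the counterpart of \cite[Lemmas 3.1 and 3.2]{FHLZ}. The use of ultrafilters to count means, as in part (ii), is classical; see Chou \cite{Chou69,Chou76}.

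\begin{lemma}\label{lem:components}
Let $G\le\Aut(\Omega)$ be amenable, and let $A_0,A_1,\ldots\in\cF$ be pairwise disjoint.
\begin{enumerate}
\item[(i)] If $G$ is of finite ergodic components, then $V_G(A_n)\to0$.
\item[(ii)] If $V_G(A_n)=1$ for all $n$, then $|\cM^e(G)|\ge2^{\cc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cM^e(G)=\{Q_1,\ldots,Q_m\}$. By the Krein--Milman theorem $V_G=\max_iQ_i$, and hence $\sum_nV_G(A_n)\le m$.

(ii) Choose $P_n\in\cM(G)$ with $P_n(A_n)=1$. For an ultrafilter $u$ on $\N$, put
\[
K_u=\Bigl\{P\in\cM(G):\ P\Bigl(\bigcup_{n\in E}A_n\Bigr)=1\text{ for all }E\in u\Bigr\}.
\]
This is a closed face of $\cM(G)$, and it contains the limit of $(P_n)$ along $u$. By the Krein--Milman theorem it contains an element of $\cM^e(G)$. If $u\ne u'$, then some $E\in u$ has its complement in $u'$, so $K_u\cap K_{u'}=\emptyset$. As there are $2^{\cc}$ ultrafilters on $\N$, the claim follows.
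\end{proof}

The finite count that we need reads as follows.

\begin{lemma}\label{lem:count}
Let $\Gamma\le\Aut(\Omega)$ be amenable, and let $C_0,\ldots,C_k\in\cF$ be $k$-syndetic for $\Gamma$. Then the set
\[
D=\{\omega\in\Omega:\ \omega\in C_j\text{ for at most one }j\}
\]
is not $\Gamma$-thick.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:thick} gives $P\in\cM(\Gamma)$ with $P(D)=1$. Since $k$ translates of $C_j$ cover $\Omega$, we have $P(C_j\cap D)=P(C_j)\ge1/k$. The $k+1$ sets $C_j\cap D$ are pairwise disjoint, so $1\ge(k+1)/k$, which is absurd.
\end{proof}

\section{Thick partitions in the Cohen model}\label{sec:cohen}

We now show that, for a given amenable group, all but a few of the partitions \eqref{eq:T} consist of thick sets. The notation is that of Section \ref{sub:forcing}. We first record which coordinates are needed to evaluate a name.

\begin{definition}\label{def:base}
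Let $\dot g$ be a name for a transformation. A set $S\subset\kappa$ in $M$ is a \emph{base} for $\dot g$ if the following holds. For all $q\in\PP$, $B\in\cR$, $\sigma\in\{1,-1\}$ and rational $\eta>0$, there are $q'\le q$ and $B'\in\cR$ such that
\[
\dom(q')\setminus\dom(q)\subset S\times X
\qquad\text{and}\qquad
q'\Vdash\lambda(\dot g^{\sigma}B\,\triangle\,B')<\eta .
\]
\end{definition}

A subset of $\kappa$ in $M$ that contains a base is again a base.

\begin{lemma}\label{lem:base}
Every name for a transformation has a base of cardinality at most $\nu$.
\end{lemma}

\begin{proof}
We work in $M$. Fix a triple $(B,\sigma,\eta)$. The set $\dot g^\sigma B$ is forced to have finite measure. Hence the set of conditions $a$ for which there is $B'\in\cR$ with $a\Vdash\lambda(\dot g^\sigma B\triangle B')<\eta$ is dense. Choose a maximal antichain of $\PP$ inside this dense set. It is countable.

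Let $S$ consist of all $\alpha$ such that some pair $(\alpha,x)$ lies in the domain of a member of one of these antichains. There are $\nu$ triples, so $|S|\le\nu$. Given $q$ and a triple, take a member $a$ of the corresponding antichain that is compatible with $q$, and put $q'=q\cup a$.
\end{proof}

The next proposition is the main step. It makes no amenability assumption.

\begin{prop}\label{prop:key}
Let $\alpha_0,\ldots,\alpha_k<\kappa$ be distinct, and let $n_0,\ldots,n_k\in\N$. For each $j\le k$, let $F_j$ be a finite set of names for transformations with a common base $S_j$. Assume that
\begin{equation}\label{eq:free}
\alpha_l\notin S_j\quad\text{whenever }l\ne j.
\end{equation}
In $M[H]$, let $\Gamma$ be the group generated by the values of the names in $F_0\cup\cdots\cup F_k$, and let $C_j=\Omega\setminus T_{\alpha_j,n_j}$. Then the set $D$ of points that belong to $C_j$ for at most one $j$ is $\Gamma$-thick.
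\end{prop}

\begin{proof}
Let $\dot D$ be the canonical name for $D$. Fix $p\in\PP$ and words $w_1,\ldots,w_r$, with $r\ge1$, in the names from $F_0\cup\cdots\cup F_k$ and their inverses. We regard each word as a name for a transformation. By genericity, it suffices to find $q\le p$ such that
\begin{equation}\label{eq:goal}
q\Vdash\lambda\Bigl(\bigcap_{t=1}^rw_t^{-1}\dot D\Bigr)>0 .
\end{equation}

Let $E$ be the finite set of $x\in X$ such that $(\alpha_j,x)\in\dom(p)$ for some $j\le k$. For $q\in\PP$ and $x\in X$, we say that
\begin{itemize}
\item $x$ is \emph{untouched} by $q$ if $(\alpha_j,x)\notin\dom(q)$ for all $j\le k$;
\item $x$ is \emph{settled} by $q$ if $(\alpha_j,x)\in\dom(q)$ for all $j\le k$, and $q(\alpha_j,x)\ne n_j$ for at most one $j$.
\end{itemize}
If $x$ is settled by $q$, then it is settled by every extension of $q$, and $q\Vdash Z_x\subset\dot D$. We call $q\le p$ \emph{separated} if every $x\in X\setminus E$ is either untouched or settled by $q$. The condition $p$ itself is separated.

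\medskip
\noindent\emph{Claim.} Let $q$ be separated, let $w$ be a word, let $B\in\cR$, and let $\eta>0$ be rational. Then there are a separated $q'\le q$ and $B'\in\cR$ such that $q'\Vdash\lambda(wB\triangle B')<\eta$.
\medskip

For the empty word there is nothing to prove. Suppose next that $w=\dot g^\sigma$ with $\dot g\in F_j$. Since $S_j$ is a base for $\dot g$, there are $B'\in\cR$ and $q_1\le q$ such that $q_1$ forces the required inequality and $\dom(q_1)\setminus\dom(q)\subset S_j\times X$. Consider a point $x\in X\setminus E$ that is untouched by $q$ but not by $q_1$. By \eqref{eq:free}, none of the pairs $(\alpha_l,x)$ with $l\ne j$ lies in $\dom(q_1)$. There are only finitely many such $x$, so we obtain a condition $q'\le q_1$ by setting
\[
q'(\alpha_l,x)=n_l\qquad\text{for all these $x$ and all $l\ne j$}.
\]
These points are settled by $q'$. Every other point of $X\setminus E$ either was settled by $q$ or is untouched by $q'$. So $q'$ is separated.

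For longer words we use induction on the length. Write $w=\dot g^\sigma v$. By the induction hypothesis there are a separated $q''\le q$ and $B''\in\cR$ with $q''\Vdash\lambda(vB\triangle B'')<\eta/2$. By the case of one letter there are a separated $q'\le q''$ and $B'\in\cR$ with $q'\Vdash\lambda(\dot g^\sigma B''\triangle B')<\eta/2$. As $\dot g$ is forced to preserve $\lambda$, the condition $q'$ forces
\[
\lambda(wB\triangle B')\le\lambda(vB\triangle B'')+\lambda(\dot g^\sigma B''\triangle B')<\eta .
\]
This proves the claim.

Now choose $B\in\cR$ with $\lambda(B)>1+r|E|$. Starting from $p$ and applying the claim $r$ times, we find a separated condition $q_0$ and sets $B_1,\ldots,B_r\in\cR$ such that
\[
q_0\Vdash\lambda(w_tB\triangle B_t)<1/r,\qquad t=1,\ldots,r.
\]
Only finitely many $x\in X\setminus E$ have the property that $Z_x$ meets $B_1\cup\cdots\cup B_r$. For each of them that is untouched by $q_0$, set $q(\alpha_j,x)=n_j$ for all $j\le k$. This defines a condition $q\le q_0$ that settles all these $x$. Therefore $q$ forces $B_t\setminus\dot D\subset\bigcup_{x\in E}Z_x$ for each $t$, and hence it forces
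\[
\lambda(B\setminus w_t^{-1}\dot D)=\lambda(w_tB\setminus\dot D)
\le\lambda(w_tB\setminus B_t)+\lambda(B_t\setminus\dot D)<\frac1r+|E| .
\]
Summing over $t$, we see that $q$ forces
\[
\lambda\Bigl(B\setminus\bigcap_{t=1}^rw_t^{-1}\dot D\Bigr)<1+r|E|<\lambda(B),
\]
and \eqref{eq:goal} follows.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $M[H]$ be obtained from $M$ by adding $\kappa\ge\aleph_2$ Cohen reals. In $M[H]$, let $\Omega$ be the real line or an infinite set with $|\Omega|^+<\kappa$, and let $G\le\Aut(\Omega)$ be amenable. Then the following statements hold in $M[H]$:
\begin{enumerate}
\item[(i)] there is a measurable partition $\{T_n:n\in\N\}$ of $\Omega$ with $V_G(T_n)=1$ for every $n$;
\item[(ii)] $G$ has at least $2^{\cc}$ ergodic invariant means.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $M[H]$. With $\nu$ as in Section \ref{sub:forcing}, we have $\nu^+<\kappa$. Put
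\[
I=\{\alpha<\kappa:\ T_{\alpha,n}\text{ is not $G$-thick for some }n\in\N\}.
\]
We show that $|I|\le\nu^+$. Then there is $\alpha\in\kappa\setminus I$, and the sets $T_n=T_{\alpha,n}$ satisfy (i) by Lemma \ref{lem:thick}. Statement (ii) follows from (i) and Lemma \ref{lem:components}(ii).

Suppose that $|I|\ge\nu^{++}$. For each $\alpha\in I$, choose $n(\alpha)\in\N$, $k(\alpha)\ge1$ and $g_{\alpha,1},\ldots,g_{\alpha,k(\alpha)}\in G$ such that
\begin{equation}\label{eq:cover}
\bigcup_{i=1}^{k(\alpha)}g_{\alpha,i}^{-1}\bigl(\Omega\setminus T_{\alpha,n(\alpha)}\bigr)=\Omega .
\end{equation}
Choose names for these transformations. By Lemma \ref{lem:base}, the finitely many names chosen for $\alpha$ have a common base $S_\alpha\in M$ with $|S_\alpha|\le\nu$.

There are $k\ge1$ and $I'\subset I$ of cardinality $\nu^{++}$ such that $k(\alpha)=k$ for all $\alpha\in I'$. By Lemma \ref{lem:free}, applied in $M[H]$, there are distinct $\alpha_0,\ldots,\alpha_k\in I'$ such that $\alpha_l\notin S_{\alpha_j}$ for $l\ne j$. The map $\alpha\mapsto S_\alpha$ need not belong to $M$, but the finitely many ordinals, integers, names and bases that we have now selected do. So Proposition \ref{prop:key} applies to
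\[
\Gamma=\langle g_{\alpha_j,i}:\ 0\le j\le k,\ 1\le i\le k\rangle
\qquad\text{and}\qquad
C_j=\Omega\setminus T_{\alpha_j,n(\alpha_j)} .
\]
It shows that the set of points lying in $C_j$ for at most one $j$ is $\Gamma$-thick. However, $\Gamma$ is amenable as a subgroup of $G$, and each $C_j$ is $k$-syndetic for $\Gamma$ by \eqref{eq:cover}. This contradicts Lemma \ref{lem:count}.
\end{proof}

\begin{rem}
For $\Omega=\N$, Theorem \ref{thm:main} removes the hypothesis of local finiteness in \cite{Foreman} and the growth and solvability hypotheses in \cite{KS}. If $\Omega$ is $\N$ or $\R$, then $\cF$ has $\cc$ elements modulo null sets, so there are at most $2^{\cc}$ means altogether. The bound in (ii) is therefore exact in these cases.
\end{rem}

As a consequence, in the Cohen model we can describe all amenable permutation groups of finite ergodic components on a countable set. Here finite sets are allowed, with the same definitions.

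\begin{theorem}\label{thm:equiv}
Let $M[H]$ be as in Theorem \ref{thm:main}. In $M[H]$, let $G$ be an amenable group of permutations of a nonempty set $\Omega$ that is at most countable. Then the following five conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Omega$ is finite;
\item[(ii)] $V_G$ is an upper probability, that is, $V_G(A_n)\to0$ whenever $A_n\downarrow\emptyset$;
\item[(iii)] $G$ is of finite ergodic components;
\item[(iv)] $V_G(A_n)\to0$ for every sequence of pairwise disjoint sets $A_n$;
\item[(v)] $|\cM^e(G)|<2^{\cc}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear, and (i) $\Rightarrow$ (iii) holds because the ergodic means on a finite set are the uniform distributions on the orbits.

(ii) $\Rightarrow$ (iv) follows from $\bigcup_{m\ge n}A_m\downarrow\emptyset$, as in \cite[Lemma 3.1]{FHLZ}.

(iii) $\Rightarrow$ (iv) is Lemma \ref{lem:components}(i), and (iii) $\Rightarrow$ (v) is trivial.

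Finally, if $\Omega$ is infinite, then both (iv) and (v) fail by Theorem \ref{thm:main}.
\end{proof}

\section{Application to the uniqueness problem}\label{sec:app}

To obtain independence we also need a model with a uniquely ergodic amenable group. For $\Omega=\N$ this is provided by \cite{Yang,Foreman}. We give a proof under CH that covers $\Omega=\R$ as well. It adapts Foreman's construction (see also \cite[Lecture II]{Steprans}), in which the invariant mean is an ultrafilter and each new generator moves a set into a region that the earlier generators almost leave fixed.

In this section $\Omega$ is $\N$ or $\R$. If $\Omega=\N$, let $L$ be the group of permutations that move finitely many points. If $\Omega=\R$, let $L$ be the group of maps that permute finitely many dyadic intervals of equal length by translations and fix all other points. In both cases $L$ is countable and locally finite. Moreover, for any non-null sets $A,A'$ there is $h\in L$ such that $hA\cap A'$ is non-null. For $\R$ this follows from the Lebesgue density theorem.

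We say that a map is \emph{piecewise in} a set $L'\subset L$ if its domain has a countable measurable partition such that on each piece the map agrees with an element of $L'$. An injection that is piecewise in $L$ preserves $\lambda$. The following exhaustion argument is standard.

\begin{lemma}\label{lem:exhaust}
If $R,Y\in\cF$ and $\lambda(R)<\lambda(Y)$, then there is an injection $R\to Y$ that is piecewise in $L$.
\end{lemma}

\begin{proof}
Write $L=\{h_0,h_1,\ldots\}$, and define recursively
\[
R_s=\Bigl(R\setminus\bigcup_{t<s}R_t\Bigr)\cap h_s^{-1}\Bigl(Y\setminus\bigcup_{t<s}h_tR_t\Bigr).
\]
The map equal to $h_s$ on $R_s$ is injective, so it is enough to show that $R'=R\setminus\bigcup_sR_s$ is null. The set $Y'=Y\setminus\bigcup_sh_sR_s$ is non-null, since $\lambda(R)<\lambda(Y)$. If $R'$ were non-null, then so would be $R'\cap h_s^{-1}Y'$ for some $s$. But this set is contained both in $R_s$ and in $R'$, which are disjoint.
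\end{proof}

Fix an ultrafilter $\cU$ of $\cF$ that contains no set of finite measure, and call a set \emph{small} if it is not in $\cU$. The small sets form an ideal, and the complement of a small set has infinite measure. Write $\supp(g)=\{\omega:g\omega\ne\omega\}$. The transformations with small support form a subgroup of $\Aut(\Omega)$ that contains $L$.

\begin{lemma}\label{lem:extend}
Let $G\le\Aut(\Omega)$ be a countable locally finite group that contains $L$ and whose elements have small supports. Let $A$ be small and let $k\ge1$. Then there is $g\in\Aut(\Omega)$ with small support such that $A,gA,\ldots,g^kA$ are pairwise disjoint and $\langle G,g\rangle$ is locally finite.
\end{lemma}

\begin{proof}
Write $G$ as the union of finite groups $K_0\subset K_1\subset\cdots$. The sets $\Sigma_n=A\cup\bigcup_{h\in K_n}\supp(h)$ are small and increase with $n$. We first construct a partition of $A$ into sets $A_n$ of finite measure, and injections $\varphi_1,\ldots,\varphi_{k+1}:A\to\Omega$ with pairwise disjoint images, such that for all $i$ and $n$,
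\begin{enumerate}
\item[(1)] $\varphi_i(A_n)\cap\Sigma_n=\emptyset$;
\item[(2)] the restriction of $\varphi_i$ to $A_n$ is piecewise in a finite subset of $L$.
\end{enumerate}

Suppose that the sets $A_l$, and the maps on them, have been defined for $l<n$. Put $W_n=(A\cap[-n,n])\setminus\bigcup_{l<n}A_l$. The union of $\Sigma_n$ and the images defined so far is small. Its complement therefore contains $k+1$ disjoint sets of measure greater than $\lambda(W_n)$. Lemma \ref{lem:exhaust} gives an injection of $W_n$ into each of them. Choose $A_n\subset W_n$ with $\lambda(W_n\setminus A_n)<2^{-n}$ on which these injections use only finitely many elements of $L$, and define $\varphi_1,\ldots,\varphi_{k+1}$ on $A_n$ as their restrictions. For $n\ge m$, the part of $A\cap[-m,m]$ outside $A_0\cup\cdots\cup A_n$ has measure less than $2^{-n}$. Hence the sets $A_n$ partition $A$ up to a null set.

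The images $\varphi_i(A)$ are disjoint, so at most one of them lies in $\cU$. After renumbering, $\varphi_1(A),\ldots,\varphi_k(A)$ are small. By (1) they are disjoint from $A$. Let $g$ consist of the cycles
\[
a\mapsto\varphi_1(a)\mapsto\cdots\mapsto\varphi_k(a)\mapsto a,\qquad a\in A,
\]
and let it fix all other points. Then $g\in\Aut(\Omega)$ has small support, and $A,gA,\ldots,g^kA$ are pairwise disjoint.

It remains to prove that $\langle K_N,g\rangle$ is finite for every $N$. Only countably many maps and sets are involved, so after removing an invariant null set we may argue pointwise. Let $g'$ agree with $g$ on the cycles through $\bigcup_{n<N}A_n$ and fix all other points. By (2), $g'$ is piecewise in a finite subset of $L$. This subset and $K_N$ generate a finite subgroup $K$ of $G$, so every orbit of $\langle K_N,g'\rangle$ has at most $|K|$ points.

Put $A'=\bigcup_{n\ge N}A_n$ and $Y=\bigcup_{i\le k}\varphi_i(A')$. Every point of $Y$ is fixed by $g'$, and also by $K_N$ because of (1). For each orbit $O\subset\Omega\setminus Y$ of $\langle K_N,g'\rangle$, the set
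\[
O\cup\bigcup_{i=1}^k\varphi_i(O\cap A')
\]
is therefore invariant under $K_N$ and $g$. These sets cover $\Omega$, so all orbits of $\langle K_N,g\rangle$ have at most $(k+1)|K|$ points. A finitely generated group has only finitely many subgroups of index at most $(k+1)|K|$. Hence the intersection of the point stabilizers has finite index in $\langle K_N,g\rangle$. This intersection is trivial, so the group is finite.
\end{proof}

\begin{prop}\label{prop:CH}
Assume CH, and let $\Omega$ be $\N$ or $\R$. Then there is a locally finite group $G\le\Aut(\Omega)$ whose only invariant mean is the indicator function of $\cU$.
\end{prop}

\begin{proof}
Modulo null sets there are at most $\cc=\aleph_1$ pairs $(A,k)$ with $A$ small and $k\ge1$. List them as $(A_\xi,k_\xi)$, $\xi<\omega_1$. Start with $G_0=L$, obtain $G_{\xi+1}$ by applying Lemma \ref{lem:extend} to $G_\xi$, $A_\xi$ and $k_\xi$, and take unions at limit ordinals. Each $G_\xi$ is countable and locally finite, and its elements have small supports. So $G=\bigcup_{\xi<\omega_1}G_\xi$ is locally finite.

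For $g\in G$ and $B\in\cF$, the set $B\triangle gB\subset\supp(g)$ is small, so the indicator function of $\cU$ is invariant. If $P\in\cM(G)$ and $A$ is small, then $P(A)\le1/(k+1)$ for every $k$. Thus $P$ vanishes on all small sets, and it equals the indicator function of $\cU$.
\end{proof}

\begin{theorem}\label{thm:independence}
Suppose that ZFC is consistent, and let $\Omega$ be $\N$ or $\R$. Then each of the following three statements is neither provable nor refutable in ZFC:
\begin{enumerate}
\item[(i)] some amenable subgroup of $\Aut(\Omega)$ is uniquely ergodic;
\item[(ii)] some amenable subgroup of $\Aut(\Omega)$ is of finite ergodic components;
\item[(iii)] some amenable subgroup of $\Aut(\Omega)$ has fewer than $2^{\cc}$ invariant means.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Also (ii) implies (iii), because the convex hull of finitely many means has at most $\cc$ elements. By Proposition \ref{prop:CH}, statement (i) follows from CH, which is consistent with ZFC. By Theorem \ref{thm:main}, statement (iii) fails after $\aleph_2$ Cohen reals are added.
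\end{proof}

\begin{rem}
The bound $\kappa\ge\aleph_2$ in Theorem \ref{thm:main} is optimal. Adding $\aleph_1$ Cohen reals to a model of CH preserves CH, and then Proposition \ref{prop:CH} applies.
\end{rem}

\begin{rem}
The method has two limits. First, taking $\kappa=\nu^{++}$ excludes uniquely ergodic amenable actions on all infinite sets of cardinality at most a prescribed $\nu$, but we make no claim about sets with $|\Omega|^+\ge\kappa$. Second, Proposition \ref{prop:key} uses $\lambda(\Omega)=\infty$ in the choice of $B$, so our results do not cover measure-preserving actions on a probability space.
\end{rem}

\end{document}
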